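# Crown-free families have density at most 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patkós and Tompkins constructed families in $2^{[n]}$ with no six-element crown $O_6$ and of size more than $1.22\binom n{\lfloor n/2\rfloor}$. The best upper bound for the constant, due to Griggs and Lu, was $1+1/\sqrt2\approx1.707$. We lower it to $4/3$, for both $O_6$ and $O_{10}$. More generally, we improve the Griggs–Lu bound for the incidence poset of every non-bipartite graph. For the incidence poset of $K_t$ this determines the constant as $2-(1+o(1))/t$.

Patkós and Tompkins also showed that the poset of subsets of $[m]$ of size at most two has density at least about $\frac12\sqrt{\log_2m}$. We improve this to $\log_2m-7/4$, which is optimal up to the additive constant.

## 1. Introduction

A family $\mathcal F\subseteq2^{[n]}$ is *$P$-free* if there is no order-preserving injection from the poset $P$ into $(\mathcal F,\subseteq)$. Let $\mathrm{La}(n,P)$ be the largest size of such a family. Write $\pi^-(P)$ and $\pi^+(P)$ for the lower and upper limits of $\mathrm{La}(n,P)/\binom n{\lfloor n/2\rfloor}$. Let $e(P)$ be the largest $k$ such that any $k$ consecutive levels of any Boolean lattice form a $P$-free family.

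The *incidence poset* $P_G$ of a graph $G$ consists of its vertices and edges, with each edge above its two endpoints. For $k\ge3$, the *crown* $O_{2k}$ is $P_{C_k}$. We write $\widehat P_G$ for $P_G$ with a least element added. In particular, $\widehat P_{K_m}$ is the poset
$$S_2(m,0)=\{X\subseteq[m]:|X|\le2\},$$
and $e(S_2(m,0))=2$ for $m\ge2$.

### Previous results

Griggs and Lu [GL] proved that every graph $G$ with at least one edge satisfies
$$\pi^+(P_G)\le1+\sqrt{1-\frac1{\chi(G)-1}}.\tag{1}$$
This gives $\pi^\pm(O_{2k})=1$ for even $k\ge4$, and Lu [L] proved the same for odd $k\ge7$. For the remaining crowns $O_6$ and $O_{10}$, the best upper bound known to us is the value $1+1/\sqrt2$ from (1).

Patkós and Tompkins [PT] used random vector labels, a method of Ellis, Ivan and Leader [EIL], to prove two lower bounds:

* $\pi^-(O_6)>1.22$;
* $\pi^-(S_2(m,0))\ge L/2$ for $m=2^{L^2}+1$.

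They also proved that $e(P)=1$ implies $\pi^+(P)<2$, and observed that $\pi^-(P_{K_t})\ge2-(1+o(1))/t$. In the other direction, (1) gives only $\pi^+(P_{K_t})\le2-(\frac12+o(1))/t$.

### New results

Put $\sigma_3=1/4$, and $\sigma_k=1-\frac1{k-2}$ for $k\ge4$.

**Theorem 1.** *If $G$ has chromatic number $k\ge3$, then*
$$\pi^+(P_G)\le\frac2{2-\sqrt{\sigma_k}}.$$
*In particular, $\pi^+(O_6)\le4/3$ and $\pi^+(O_{10})\le4/3$.*

This is strictly stronger than (1) for every $k\ge3$, since $2/(2-x)\le1+x$ on $[0,1]$ and $\sigma_k<1-\frac1{k-1}$. Together with [PT], it gives
$$1.22<\pi^-(O_6)\le\pi^+(O_6)\le\tfrac43.$$
The gap between the bounds shrinks from about $0.49$ to about $0.11$. We do not improve the lower bound $1.22$ itself, and we do not decide whether $\pi^-(O_{10})>1$.

For complete graphs, Theorem 1 gives the asymptotically correct distance from $2$.

**Corollary 2.** *As $t\to\infty$, we have $\pi^\pm(P_{K_t})=2-(1+o(1))/t$. If $t-2$ is a prime power, then*
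$$2-\frac1{t-3}\le\pi^-(P_{K_t})\le\pi^+(P_{K_t})\le2-\frac1{t-3/2}.$$

Our second theorem improves the Patkós–Tompkins lower bound for posets with $e(P)=2$.

**Theorem 3.** *Every graph $G$ with at least one edge satisfies*
$$\pi^-(\widehat P_G)>\lfloor\log_2\chi(G)\rfloor-\tfrac34.$$
*Moreover, for every $m\ge2$,*
$$\log_2m-\tfrac74<\pi^-(S_2(m,0))\le\pi^+(S_2(m,0))\le\log_2m+2.$$

Thus the least $m$ with $\pi^-(S_2(m,0))>K$ is $\Theta(2^K)$, whereas [PT] gives the bound $2^{(4+o(1))K^2}$. The lower bounds are the new part of Theorem 3. The upper bound follows by a standard method, and we prove it to show that the lower bound is sharp.

The main new ingredient is the path count in Section 2. Throughout, $S+x$ and $S-x$ denote $S\cup\{x\}$ and $S\setminus\{x\}$.

## 2. Two consecutive levels

We use Turán's theorem and the following result.

**Theorem (Erdős, Frankl and Rödl [EFR]).** *Let $G$ have chromatic number $k$, and let $\gamma>0$. There is $u_0$ such that every $G$-free graph on $u\ge u_0$ vertices can be made $K_k$-free by deleting at most $\gamma u^2$ edges.*

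An *ordered triangle* is an ordered triple of pairwise adjacent vertices.

**Lemma 4.** *Let $\chi(G)=k\ge3$, let $\theta=1/(k-2)$, and let $\gamma>0$. If $D$ is sufficiently large, then every $G$-free graph $H$ on $u\le D$ vertices has at most*
$$(1-\theta)\sum_{x\in V(H)}d_H(x)^2+\gamma D^2u$$
*ordered triangles.*

*Proof.* Take $u_0$ from the theorem above, with $\gamma/6$ in place of $\gamma$. If $u<u_0$, there are at most $u_0^2u$ ordered triangles, and this is at most $\gamma D^2u$ for large $D$.

Otherwise, delete at most $\gamma u^2/6$ edges to obtain a $K_k$-free graph $H'$. This destroys at most $\gamma u^3\le\gamma D^2u$ ordered triangles. The neighbourhood of each vertex $x$ in $H'$ is $K_{k-1}$-free. By Turán's theorem, it contains at most $(1-\theta)d_{H'}(x)^2\le(1-\theta)d_H(x)^2$ ordered pairs of adjacent vertices. Summing over $x$ proves the lemma. ∎

**Lemma 5.** *Let $\chi(G)=k\ge3$ and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $G$ and $\varepsilon$. Let $1\le r\le n-2$ and $D\ge\max\{r+1,n-r+1\}$. Suppose that $\mathcal A\subseteq\binom{[n]}r$ and $\mathcal B\subseteq\binom{[n]}{r+1}$ have a $P_G$-free union. Then the number $E$ of pairs $(S,T)\in\mathcal A\times\mathcal B$ with $S\subset T$ satisfies*
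$$E\le\left(\frac{\sqrt{\sigma_k}}2+\varepsilon\right)D\,(|\mathcal A|+|\mathcal B|).$$

The idea is simplest for $O_6$. A three-edge path in the inclusion graph lies on a unique hexagon of the two levels. At most one of the two remaining vertices of that hexagon can belong to the family. For each of the two positions, the number of paths for which that vertex is present is essentially a sum of squares, so Cauchy–Schwarz bounds it from below.

*Proof.* We may assume $E>0$. Put
$$a=|\mathcal A|,\quad b=|\mathcal B|,\quad v=a+b,\quad\theta=\frac1{k-2},\quad\gamma=\frac{\varepsilon^4}2.$$
Since $D\ge n/2$, we may assume that Lemma 4 applies and that $2/D\le\gamma$.

Let $\Gamma$ be the bipartite inclusion graph between $\mathcal A$ and $\mathcal B$. Its degrees $d(\cdot)$ are at most $D$. Let $M$ be its $\mathcal A\times\mathcal B$ adjacency matrix. Writing $\mathbf1$ for all-ones vectors and using the Euclidean norm, define
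$$
\begin{aligned}
Y&=\|M\mathbf1_{\mathcal B}\|^2,&
Z&=\langle MM^{\mathsf T}\mathbf1_{\mathcal A},\,M\mathbf1_{\mathcal B}\rangle,\\
U&=\|MM^{\mathsf T}\mathbf1_{\mathcal A}\|^2,&
V&=\|M^{\mathsf T}M\mathbf1_{\mathcal B}\|^2.
\end{aligned}
$$
Thus $Y=\sum_{S\in\mathcal A}d(S)^2$. Also $Z=\sum_{ST\in E(\Gamma)}d(S)d(T)$, which is the number of three-edge walks starting in $\mathcal A$.

**Step 1: counting paths.** For each $(r-1)$-set $C$, define a graph $H_C$ on the vertex set $\{x\notin C:C+x\in\mathcal A\}$ by joining $x$ and $y$ when $C+x+y\in\mathcal B$. A copy of $G$ in $H_C$ would give a copy of $P_G$ in $\mathcal A\cup\mathcal B$, so $H_C$ is $G$-free. Moreover,
$$|V(H_C)|\le D,\qquad\sum_C|V(H_C)|=ra\le Dv.$$

For $S\in\mathcal A$ and $x\in S$, put
$$f(S,x)=|\{z\notin S:\ S+z\in\mathcal B,\ S+z-x\in\mathcal A\}|.$$
This is the degree of $x$ in $H_{S-x}$. For $T\in\mathcal B$ and $y\notin T$, put
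$$g(T,y)=|\{z\in T:\ T-z\in\mathcal A,\ T-z+y\in\mathcal B\}|.$$
Unindexed sums involving $f$ or $g$ run over all such pairs.

Let $\mathcal Q$ be the set of tuples $(C,x,w,y)$ in which $|C|=r-1$, the elements $x,w,y\notin C$ are distinct, and
$$C+x,\ C+w\in\mathcal A,\qquad C+x+w,\ C+x+y\in\mathcal B.$$
Such a tuple is determined by the walk $C+w,\ C+x+w,\ C+x,\ C+x+y$. Hence $|\mathcal Q|\le Z$.

Let $\mathcal Q_1\subseteq\mathcal Q$ consist of the tuples with $C+y\in\mathcal A$. These are exactly the tuples in which $w$ and $y$ are distinct neighbours of $x$ in $H_C$. Therefore
$$|\mathcal Q_1|=\sum f(f-1).$$

Let $\mathcal Q_2\subseteq\mathcal Q$ consist of the tuples with $C+w+y\in\mathcal B$. Writing $T=C+x+w$, these are exactly the tuples in which $x$ and $w$ are distinct elements counted by $g(T,y)$. Therefore
$$|\mathcal Q_2|=\sum g(g-1).$$

A tuple lies in $\mathcal Q_1\cap\mathcal Q_2$ exactly when $(x,w,y)$ is an ordered triangle of $H_C$. Summing Lemma 4 over $C$ gives
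$$|\mathcal Q_1\cap\mathcal Q_2|\le(1-\theta)\sum f^2+\gamma D^3v.$$

We have $|\mathcal Q_1|+|\mathcal Q_2|\le Z+|\mathcal Q_1\cap\mathcal Q_2|$ and $\sum f+\sum g\le D^2v$. It follows that
$$\theta\sum f^2+\sum g^2\le Z+\gamma D^3v+D^2v.\tag{2}$$

**Step 2: passing to walks.** Counting the two-edge walks from $S\in\mathcal A$ and from $T\in\mathcal B$ gives
$$
\begin{aligned}
(MM^{\mathsf T}\mathbf1_{\mathcal A})(S)&=d(S)+\sum_{x\in S}f(S,x),\\
(M^{\mathsf T}M\mathbf1_{\mathcal B})(T)&=d(T)+\sum_{y\notin T}g(T,y).
\end{aligned}
$$
Each right-hand side has at most $D$ terms. By Cauchy–Schwarz,
$$U\le D\Big(D^2a+\sum f^2\Big),\qquad V\le D\Big(D^2b+\sum g^2\Big).$$
Combining these with (2) and $\theta\le1$, we obtain
$$\theta U+V\le DZ+\gamma D^4v+2D^3v\le DZ+\varepsilon^4D^4v.\tag{3}$$

**Step 3: bounding $E$.** Since $E=\langle\mathbf1_{\mathcal A},M\mathbf1_{\mathcal B}\rangle$ and $Y=\langle\mathbf1_{\mathcal B},M^{\mathsf T}M\mathbf1_{\mathcal B}\rangle$, Cauchy–Schwarz gives
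$$E^2\le aY,\qquad Y^2\le bV,\qquad Z^2\le UY.$$
Also $Z\le DY$, because $d(T)\le D$ for all $T$. So $\tau=Z/(DY)$ lies in $[0,1]$, and (3) yields
$$\frac{Y^2}b\le DZ-\theta\frac{Z^2}Y+\varepsilon^4D^4v=(\tau-\theta\tau^2)D^2Y+\varepsilon^4D^4v.$$

The maximum of $\tau-\theta\tau^2$ on $[0,1]$ is $\sigma_k$. It is attained at $\tau=1/2$ if $k=3$, and at $\tau=1$ if $k\ge4$. Hence
$$Y^2\le\sigma_kD^2b\,Y+\varepsilon^4D^4v^2.$$
For $p,q\ge0$, the inequality $Y^2\le pY+q$ implies $Y\le p+\sqrt q$. So $Y\le D^2(\sigma_kb+\varepsilon^2v)$. Finally,
$$E^2\le aY\le D^2(\sigma_kab+\varepsilon^2v^2)\le D^2v^2\left(\frac{\sigma_k}4+\varepsilon^2\right).$$
Taking square roots completes the proof. ∎

**Remark.** For $G=K_3$, the constant $\sqrt{\sigma_3}/2=1/4$ in Lemma 5 is best possible. In the middle layer, the random hexagon-free induced subgraph of Grebennikov and Marciano [GM] has expected number of edges equal to $(\frac14+o(1))\frac n2$ times its expected number of vertices.

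## 3. Proof of Theorem 1 and Corollary 2

Let
$$\mathcal W=\{S\subseteq[n]:\ \big||S|-n/2\big|\le n^{2/3}\}.$$
By the Chernoff bound, only $o\big(\binom n{\lfloor n/2\rfloor}\big)$ sets lie outside $\mathcal W$. For upper bounds we may therefore assume $\mathcal F\subseteq\mathcal W$.

Let $\mathcal C$ be a uniformly random maximal chain in $2^{[n]}$. The *Lubell mass* of $\mathcal F$ is
$$\lambda(\mathcal F)=\mathbb E|\mathcal F\cap\mathcal C|=\sum_{S\in\mathcal F}\binom n{|S|}^{-1}.$$
It satisfies $|\mathcal F|\le\lambda(\mathcal F)\binom n{\lfloor n/2\rfloor}$.

The next lemma is a form of the chain argument in [GL] and [PT]. Fix a positive integer $h$ and a family $\mathcal F\subseteq\mathcal W$. A set $S\in\mathcal W$, not necessarily in $\mathcal F$, is

* *low* if fewer than $h$ members of $\mathcal F$ are proper subsets of $S$;
* *high* if fewer than $h$ members of $\mathcal F$ are proper supersets of $S$.

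Call $\mathcal C$ *good* if no low set on $\mathcal C$ has a member of $\mathcal F\cap\mathcal C$ strictly below it, and no high set on $\mathcal C$ has a member of $\mathcal F\cap\mathcal C$ strictly above it.

**Lemma 6.** *The chain $\mathcal C$ is good with probability $1-O_h(n^{-1/3})$.*

*Proof.* Condition on $S\in\mathcal C$, where $S\in\mathcal W$. A given nonempty proper subset of $S$ lies on $\mathcal C$ with probability at most $1/|S|$. A given proper superset other than $[n]$ lies on $\mathcal C$ with probability at most $1/(n-|S|)$. So $S$ violates goodness with conditional probability $O(h/n)$. Now take a union bound over the $O(n^{2/3})$ levels of $\mathcal W$. ∎

*Proof of Theorem 1.* Let $\mathcal F\subseteq\mathcal W$ be $P_G$-free, and take $h=|P_G|$. Every $S\in\mathcal W$ is low or high, since $h$ members below $S$ and $h$ members above $S$ would contain a copy of $P_G$. Let $\mathcal A$ be the set of low members of $\mathcal F$, and let $\mathcal B=\mathcal F\setminus\mathcal A$.

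On a good chain, no set lies strictly between two members of $\mathcal F$, because such a set would belong to $\mathcal W$ and be neither low nor high. So a good chain contains at most two members of $\mathcal F$. If it contains two, say $S\subset T$, then they lie on consecutive levels. Also $S$ is not high and $T$ is not low, so $S\in\mathcal A$ and $T\in\mathcal B$.

Every chain contains fewer than $h$ members of $\mathcal F$. By Lemma 6, the chains that are not good therefore contribute $o(1)$ to $\lambda(\mathcal F)$.

Let $\mathcal A_r$ and $\mathcal B_r$ denote the members of size $r$. Let $E_r$ count the inclusions between $\mathcal A_r$ and $\mathcal B_{r+1}$. We have shown that
$$\lambda(\mathcal F)\le1+o(1)+\sum_r\frac{E_r}{(n-r)\binom nr}.\tag{4}$$

Fix $\varepsilon>0$ and apply Lemma 5 with $D=n/2+n^{2/3}+2$. Uniformly over the levels of $\mathcal W$, we have $D/(n-r)=1+o(1)$ and $\binom n{r+1}/\binom nr=1+o(1)$. Hence
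$$\frac{E_r}{(n-r)\binom nr}\le\left(\frac{\sqrt{\sigma_k}}2+\varepsilon+o(1)\right)\big(\lambda(\mathcal A_r)+\lambda(\mathcal B_{r+1})\big).$$
The families $\mathcal A$ and $\mathcal B$ partition $\mathcal F$, so (4) gives
$$\lambda(\mathcal F)\le1+o(1)+\left(\frac{\sqrt{\sigma_k}}2+\varepsilon+o(1)\right)\lambda(\mathcal F).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the general bound. The statements about crowns follow from $\chi(C_3)=\chi(C_5)=3$. ∎

*Proof of Corollary 2.* For $t\ge4$ we have $\sqrt{\sigma_t}\le1-\frac1{2(t-2)}$. Theorem 1 then gives
$$\pi^+(P_{K_t})\le2-\frac1{t-3/2}.$$

The lower bound is the construction of [EIL], as used in [PT]. We recall the argument. Let $q\le t-2$ be a prime power and let $r=\lfloor n/2\rfloor$. Label the elements of $[n]$ by independent uniform vectors of $\mathbb F_q^{r+1}$. Take all $r$-sets, together with the $(r+1)$-sets whose labels form a basis. An $(r+1)$-set is taken with probability at least
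$$\prod_{i\ge1}(1-q^{-i})\ge1-\frac1{q-1}.$$

Suppose this family contains $P_{K_t}$. The vertices are mapped to $r$-sets $A_1,\dots,A_t$, and the edges to the distinct $(r+1)$-sets $A_i\cup A_j$. For $i\ge3$, the set $A_i$ either contains $C=A_1\cap A_2$ or lies inside $A_1\cup A_2$. The second case would give $A_1\cup A_i=A_1\cup A_2$, which is excluded. So $A_i=C+x_i$ for all $i$.

The labels of $C$ are independent. In the two-dimensional quotient by their span, the labels of $x_1,\dots,x_t$ are pairwise independent. This forces $t\le q+1$, a contradiction.

Averaging over the labels gives $\pi^-(P_{K_t})\ge2-1/(q-1)$. If $t-2$ is a prime power, take $q=t-2$. In general, the prime number theorem supplies a prime $q\le t-2$ with $q=(1-o(1))t$. ∎

## 4. Proof of Theorem 3

### The lower bounds

As in [PT], we use linearly independent sets on several consecutive levels. The proof in [PT] classifies sets by the subspaces they span. We classify them by the sums of their labels, which gives far fewer classes.

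Put $L=\lfloor\log_2\chi(G)\rfloor$ and $N=\lfloor n/2\rfloor$. Choose independent uniform labels $\phi(x)\in\mathbb F_2^N$ for $x\in[n]$, and let
$$\mathcal F=\{S\subseteq[n]:\ N-L\le|S|\le N,\ (\phi(x))_{x\in S}\text{ is linearly independent}\}.$$

We first show that $\mathcal F$ is $\widehat P_G$-free for every choice of labels. Suppose there is a copy. Let $B$ be the image of the least element, and let $B_u\supsetneq B$ be the image of $u\in V(G)$. Let $W$ be the span of the labels of $B$. The quotient $\mathbb F_2^N/W$ has dimension $N-|B|\le L$. Give $u$ the colour
$$c(u)=\sum_{x\in B_u\setminus B}\phi(x)+W\ \in\ \mathbb F_2^N/W.$$
This colour is nonzero, because the labels of $B_u$ are independent.

Suppose $uw$ is an edge of $G$ with $c(u)=c(w)$. Then
$$\sum_{x\in B_u\triangle B_w}\phi(x)\in W.$$
The set $B_u\triangle B_w$ is nonempty and disjoint from $B$. Hence the labels of $B_u\cup B_w$ are dependent. This is impossible, since $B_u\cup B_w$ is contained in the image of the edge $uw$.

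So $c$ is a proper colouring of $G$ with at most $2^L-1<\chi(G)$ colours, a contradiction.

It remains to estimate the size of $\mathcal F$. For $0\le j\le L$, a set of size $N-j$ belongs to $\mathcal F$ with probability
$$p_j=\prod_{i=j+1}^N(1-2^{-i}).$$
We have $p_j\ge1-2^{-j}$ for $j\ge1$, and $p_0=p_1/2\ge1/4$. Thus
$$\sum_{j=0}^Lp_j\ge L-\tfrac34+2^{-L}.$$
Each of these levels has size $(1+o(1))\binom nN$. Averaging over the labels gives $\pi^-(\widehat P_G)>L-3/4$. Taking $G=K_m$ gives $\pi^-(S_2(m,0))>\log_2m-7/4$.

### The upper bound

We use the min–max partition of chains of Griggs, Li and Lu [GLL], together with an elementary estimate.

**Lemma 7.** *Every nonempty $\mathcal G\subseteq2^{[d]}$ satisfies*
$$\sum_{S\in\mathcal G}\binom d{|S|}^{-1}\le1+\log_2|\mathcal G|.$$

*Proof.* Consider any $j$ levels $i_0<\dots<i_{j-1}$. We have $i_\ell\ge\ell$ and $d-i_\ell\ge j-1-\ell$, so $\binom d{i_\ell}\ge\binom{j-1}\ell$. Hence the total size $s_j$ of the $j$ smallest levels is at least $2^{j-1}$.

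For fixed $|\mathcal G|$, the sum is largest when the levels are filled in increasing order of size. If all levels are filled, the claimed inequality is an equality. Otherwise the largest sum is $j+\alpha$, where $j\ge1$, $0\le\alpha<1$, and
$$|\mathcal G|=(1-\alpha)s_j+\alpha s_{j+1}\ge2^{j-1}(1+\alpha)\ge2^{j-1+\alpha}.$$
Taking logarithms proves the lemma. ∎

Let $\mathcal F\subseteq\mathcal W$ be $S_2(m,0)$-free, and use the terminology of Section 3 with $h=\binom m2$. Let $\mathcal F_1$ be the set of high members of $\mathcal F$, and let $\mathcal F_0=\mathcal F\setminus\mathcal F_1$.

A good chain contains at most one member of $\mathcal F_1$, and every chain contains fewer than $|S_2(m,0)|$ members of $\mathcal F$. By Lemma 6,
$$\lambda(\mathcal F_1)\le1+o(1).$$

Let $A\subseteq B$ be members of $\mathcal F_0$. The interval $[A,B]$ contains at most $m$ members of $\mathcal F$. Otherwise $A$, another $m$ members of the interval, and $\binom m2$ members strictly above $B$ would form a copy of $S_2(m,0)$.

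Condition on $A$ and $B$ being the least and greatest members of $\mathcal F_0\cap\mathcal C$. The part of $\mathcal C$ between them is then a uniformly random maximal chain of $[A,B]$. By Lemma 7, the conditional expectation of $|\mathcal F_0\cap\mathcal C|$ is at most $1+\log_2m$. Chains that miss $\mathcal F_0$ contribute nothing, so $\lambda(\mathcal F_0)\le1+\log_2m$.

Altogether $\lambda(\mathcal F)\le\log_2m+2+o(1)$, which completes the proof of Theorem 3. ∎

**Remark.** A poset with $e(P)=2$ has height at most three. Grósz, Methuku and Tompkins [GMT] proved that $\pi^+(P)=O(\log|P|)$ for posets of bounded height. Since $|S_2(m,0)|\le m^2$, Theorem 3 shows that the largest value of $\pi^-(P)$ over posets with $e(P)=2$ and at most $p$ elements is $\Theta(\log p)$.
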